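\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\tO}{\tilde{O}}
\newcommand{\msg}[1]{\textsc{#1}}
\newcommand{\head}[1]{\medskip\noindent{\bfseries #1:\ }}
\newsavebox{\algsave}
\newenvironment{algbox}
 {\par\medskip\noindent\begin{lrbox}{\algsave}\begin{minipage}{0.97\textwidth}}
 {\end{minipage}\end{lrbox}\fbox{\usebox{\algsave}}\par\medskip}

\begin{document}

\title{Deterministic and Singularly Optimal Wake-Up and Broadcast\\ in Asynchronous Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the wake-up problem, in which an adversary activates some nodes of an unknown network and these have to activate all others. Nodes know the identifiers of their neighbors and messages may be large (the $KT_1$ LOCAL model). The goal is to be about as fast as flooding with a number of messages that is near-linear in the number $n$ of nodes.

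\smallskip

In synchronous networks this is possible. If all nodes start together, Haeupler's deterministic gossip algorithm leads to $\tO(D)$ rounds and $\tO(n)$ messages for every global problem on a network of diameter $D$ [Dufoulon et al., OPODIS'24]. Robinson and Tan obtained similar bounds for wake-up with a randomized algorithm. These algorithms depend on rounds, and known synchronizers spend a message on every edge. The best known asynchronous wake-up algorithm with $\tO(n)$ messages is randomized and has a time bound of $O(n\log n)$.

\smallskip

We show that neither rounds nor randomness are needed. We give a \emph{deterministic asynchronous} algorithm that sends $\tO(n)$ messages and wakes the neighbors of every awake node in polylogarithmic time. As a consequence, wake-up, broadcast, leader election, breadth-first search and every other graph problem can be solved asynchronously in $\tO(D)$ time with $\tO(n)$ messages. Both bounds are optimal up to polylogarithmic factors. Our algorithm uses Haeupler's idea of calling arbitrary nodes one has not heard from, within ball-growing searches whose budget doubles while their depth grows by a constant.
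\end{abstract}

\newpage

\section{Introduction}

Before a network can compute anything, its nodes have to learn that there is something to compute. In the \emph{wake-up problem} an adversary activates nodes at times of its choice, and the remaining nodes sleep until they receive a message. The task is to wake them all. Every distributed algorithm that does not assume a simultaneous start, and that requires an output from each node, has to solve this problem.

\smallskip

Flooding wakes up a network of diameter $D$ in time $D$, but it uses each of the $m$ edges. If nodes know the identifiers of their neighbors then one can hope for about $n$ messages instead. An algorithm that is optimal in both time and messages, up to polylogarithmic factors, is called \emph{singularly optimal}. Here this means $\tO(D)$ time and $\tO(n)$ messages.\footnote{$\tO(f)$ hides factors polylogarithmic in $n$. Logarithms are binary, and $\log N$ is rounded up.}

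\smallskip

For \emph{synchronous} networks with large messages such algorithms exist. The gossip algorithms of Censor-Hillel et al.~\cite{CHKM} and Haeupler~\cite{Hae} let every node hear from all its neighbors with a polylogarithmic number of calls per node. Dufoulon, Pandurangan, Robinson and Scquizzato~\cite{DPRS} used the latter to solve all global problems in a singularly optimal way when the nodes start together. Robinson and Tan~\cite{RT} observed that gossip does not directly apply to wake-up, since a sleeping node cannot ask for news. They gave a different, randomized, synchronous algorithm that takes $O(\rho\log^3 n)$ rounds and $O(n\log^3 n)$ messages. The \emph{awake distance} $\rho\le D$ is the largest distance of a node from the initially awake set.

\smallskip

For \emph{asynchronous} networks a polynomial gap remained. The algorithm of~\cite{RT} for this case runs competing depth-first traversals with random ranks. It sends $O(n\log n)$ messages and takes $O(n\log n)$ time, with high probability. The usual remedy, a synchronizer~\cite{Awe,AP,GT}, does not help, because setting one up costs at least $m$ messages in all known constructions. To our knowledge no asynchronous algorithm for general networks was known to combine $\tO(n)$ messages with $o(n)$ time, even with randomization and for polylogarithmic diameter.

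\subsection{Our Results}

We close this gap up to polylogarithmic factors, and we do so deterministically.

\begin{theorem}\label{thm:wake}
There is a deterministic asynchronous algorithm that sends $O(n\log^9 n)$ messages on any $n$-node network and guarantees that whenever a node wakes up, all its neighbors are awake $O(\log^{10} n)$ time later. It solves the wake-up problem in $O((\rho+1)\log^{10} n)$ time.
\end{theorem}

The algorithm leaves behind enough structure to spread rumors over all distances at the same message cost.

\begin{theorem}\label{thm:broadcast}
There is a deterministic asynchronous algorithm that sends $O(n\log^9 n)$ messages on any $n$-node network and has the following guarantees. For all $k\ge1$ simultaneously, every node learns the rumors of all nodes at distance at most $k$ within $O(k\log^{14} n)$ time of its own wake-up. The algorithm ends within $O(D\log^{10} n)$ time of the first wake-up, and every node then knows all rumors.
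\end{theorem}

\begin{corollary}\label{cor:all}
Broadcast, leader election, BFS trees, minimum spanning trees, shortest paths and all other computable functions of the network and its inputs can be computed deterministically and asynchronously, under adversarial wake-up, in $\tO(D)$ time with $\tO(n)$ messages. The outputs of any synchronous $k$-round LOCAL algorithm can be computed with $\tO(n)$ messages, at each node within $\tO(k)$ time of its wake-up.
\end{corollary}

These bounds are optimal up to polylogarithmic factors. If the adversary wakes a single node, then $n-1$ messages and $D/2$ time are needed to reach all others. Some polylogarithmic loss is also unavoidable. For $3\le k=o(\log n)$, every algorithm that takes time at most $k+1$ whenever $\rho=1$ sends $\Omega(n^{1+1/k})$ messages~\cite[Theorem~2]{RT}. So $\tO(n)$ messages force time $\Omega(\log n/\log\log n)$ already for $\rho=1$. Our model is that of~\cite{RT}. Since our algorithms are deterministic, their guarantees hold in every execution, whatever the adversary knows.

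\smallskip

Our starting point is the idea behind Haeupler's algorithm~\cite{Hae}. There each node repeatedly calls an \emph{arbitrary} neighbor it has not heard from. No choice can be bad, because a node that is unfinished after $i$ iterations is the root of a binomial tree with $2^i$ nodes and depth $i$. The size of this witness doubles while its depth grows by a constant, so the network runs out of nodes while all distances are still logarithmic. Doubling requires disjoint witnesses, and in~\cite{Hae} the nodes ensure this by flooding together between calls. Without rounds an adversary can run these floods one after another, and each then costs as many messages as its witness has nodes.

We keep the arbitrary calls. Our witnesses also double, but they come from ball growing, and only few nodes pay for large ones. A \emph{search} of level $\ell$ explores to depth $3\ell+1$ with about $2^\ell$ messages. If it secures a witness of size about $2^\ell$, it moves up one level, which doubles its budget and adds three to its depth. If it runs into the witness of another search, it abandons that branch. The three extra hops ensure that the other search reaches strictly further beyond every node behind the branch. A node can therefore be passed on only $O(\log n)$ times before some search calls all its neighbors.

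It remains to divide witnesses among searches that arrive at arbitrary times. We do this with a \emph{contest}, which freezes a batch of requests and settles it with a synchronous algorithm. The danger is that a latecomer is locked out by one batch after another. We prevent this by slightly increasing the weight of a node whenever it is frozen in vain.

\subsection{Related Work}

If nodes do not know their neighbors, $\Omega(m)$ messages are needed for broadcast and leader election~\cite{KPPRT}, and $\tO(m)$ messages and $\tO(D)$ time suffice even asynchronously~\cite{KMPP,GT}. Wake-up with the help of an oracle's advice is studied in~\cite{FIP,RT}. We use no advice.

The effect of knowing one's neighbors was first studied by Awerbuch et al.~\cite{AGPV}. With small messages, King, Kutten and Thorup~\cite{KKT} build a spanning tree with $\tO(n)$ messages in $\tO(n)$ synchronous rounds. The asynchronous algorithms of~\cite{MK,DKMPP} also use small messages and have message bounds of $n^{3/2}$ or more. With large messages, Bitton et al.~\cite{BEIK} simulate synchronous local algorithms with constant slowdown and $n^{1+\epsilon}$ messages per round. The works closest to ours are~\cite{DPRS} and~\cite{RT}. Their synchronous bounds have much smaller polylogarithmic factors than our asynchronous ones.

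Besides~\cite{Hae} we borrow several ideas. Letting few roots explore deeply and many roots shallowly is the principle of the randomized cover construction of Elkin~\cite{Elk}, which is used in~\cite{DPRS,RT}. Comparing roots by depth minus distance goes back to Linial and Saks~\cite{LS} and Miller, Peng and Xu~\cite{MPX}; synchronous derandomizations appear in~\cite{GGHIR,GG}. Candidates that climb levels by capturing exponentially many nodes are familiar from elections in complete networks~\cite{AG}. Our contest combines a doorway as in mutual exclusion~\cite{Lam}, Awerbuch's $\alpha$-synchronizer~\cite{Awe}, and multiplicative weights in the spirit of online set cover~\cite{AAABN}. It calls deterministic network decomposition~\cite{RG,GG} as a black box. Using a cover of one scale to build a cover of the next, as we do in Section~\ref{sec:broadcast}, is also done by Ghaffari and Trygub~\cite{GT}. The main new step is to obtain the first cover asynchronously without touching every edge.

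\paragraph{Organization}
Section~\ref{sec:model} defines the model and the problems. Section~\ref{sec:contest} gives the contest protocol. Section~\ref{sec:wake} presents the wake-up algorithm and proves Theorem~\ref{thm:wake}. Section~\ref{sec:broadcast} extends it to prove Theorem~\ref{thm:broadcast} and Corollary~\ref{cor:all}.

\section{Asynchronous Algorithms and the Wake-Up Problem}\label{sec:model}

\subsection{Asynchronous Algorithms}

\head{Network}
The network is a connected undirected graph $G=(V,E)$ with $n\ge2$ nodes, diameter $D$ and hop distance $d$. We write $\Gamma^k(v)$ for the set of nodes at distance at most $k$ from $v$, and $\Gamma^k(Z)$ for the union of these sets over $v\in Z$. We abbreviate $\Gamma^1(v)$ to $\Gamma(v)$, so $v\in\Gamma(v)$.

\head{Communication}
An awake node may send messages of any size to any of its neighbors. Local computation takes no time. An adversary chooses the delay of each message, which is at most one time unit. Nodes have no clocks, so time is only a measure of performance. A node $v$ wakes up, at a time we call $t_v$, when the adversary activates it or when it first receives a message. The running time of an algorithm is the time from the first wake-up until the last message arrives.

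\head{Initial Knowledge}
Every node knows its own identifier, the identifiers of its neighbors, and a common bound $N$ with $n\le N\le n^{O(1)}$. Identifiers are distinct elements of $\{1,\dots,N\}$.

\head{Remarks}
\begin{itemize}
\item A node that knows a path of length $h$ can send a message along it, and the recipient can reply along the reversed path. Each such transmission counts as $h$ messages and takes time at most $h$.
\item Every message is tagged with the protocol instance and step it belongs to, and is stored if it arrives early. We therefore do not need links to preserve order.
\item Throughout we use the parameters
\[
L=2\log N+5,\qquad \lambda=3L+1,\qquad q=4\lambda(L+2).
\]
Thus $L$ and $\lambda$ are $\Theta(\log n)$ and $q=\Theta(\log^2 n)$.
\end{itemize}

\subsection{The Wake-Up and Local Broadcast Problem}

\begin{definition}[Wake-Up Problem]
A nonempty set $A_0$ of nodes is awake at time $0$, and the adversary may activate others later. The task is to wake up every node. The awake distance is $\rho=\max_{v}d(v,A_0)$.
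\end{definition}

\begin{definition}[$k$-Local Broadcast Problem~\cite{Hae}]
Every node holds a rumor when it wakes up. Every node $v$ has to learn the rumors of all nodes in $\Gamma^k(v)$.
\end{definition}

We include in each rumor the identifier of its node and the identifiers of that node's neighbors. A node that learns the rumors of $\Gamma^k(v)$ thus also learns the topology of this neighborhood.

\section{A Deterministic Contest Protocol}\label{sec:contest}

This section gives the subroutine that divides nodes among competing searches. We first solve the problem for a fixed batch of requests in synchronous rounds, and then for requests that arrive at arbitrary times.

\subsection{A Synchronous Referee}

The only external result used by our algorithms is the following theorem of Ghaffari and Grunau. The first such result with polylogarithmic running time is due to Rozho\v{n} and Ghaffari~\cite{RG}. Given a coloring of the vertices of a graph, a \emph{cluster} is a connected component of the subgraph induced by one color class.

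\begin{theorem}[\cite{GG}, Theorem 1.1]\label{thm:nd}
There is a deterministic synchronous algorithm with unbounded messages that, given a bound $N'$ on the number of vertices and identifiers of $O(\log N')$ bits, colors any graph with $O(\log N')$ colors so that every cluster has diameter $O(\log N')$. It takes $\log^2N'\cdot(\log\log N')^{O(1)}=O(\log^3N')$ rounds.
\end{theorem}

The bound $N'$ may be far from tight, since one can pad the graph with isolated vertices. The next lemma is the standard way of running a greedy algorithm with such a coloring~\cite{GKM}.

\begin{lemma}\label{lem:referee}
Let $H$ be a bipartite graph with $N^{O(1)}$ vertices and $O(\log N)$-bit identifiers. Call the vertices on one side \emph{entries} and those on the other side \emph{sessions}. Let every session have a positive weight and let $\sigma>0$. In $R=O(L^3)$ synchronous rounds on $H$ one can deterministically divide the entries into winners and losers such that:
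\begin{itemize}
\item[(i)] The winners can be assigned pairwise disjoint sets of adjacent sessions, each set of total weight at least $\sigma$.
\item[(ii)] For every loser, its adjacent sessions that are adjacent to no winner have total weight less than $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose we process the entries in any order. An entry wins if its adjacent sessions that are not yet taken have weight at least $\sigma$, and it then takes them. This gives (i) and (ii). To parallelize the process, join two entries if they share a session and apply Theorem~\ref{thm:nd} to the resulting graph. One round on this graph takes two rounds on $H$. Now go through the colors in order. Each cluster of the current color gathers the state of its entries and their sessions, processes its entries by identifier, and distributes the result. This takes $O(L)$ rounds per color. Different clusters of one color share no session, so the outcome is that of a sequential order.
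\end{proof}

We call this algorithm the \emph{referee}.

\subsection{An Asynchronous Contest}

A \emph{contest} has a threshold $\sigma$ with $1\le\sigma\le2^L$. At any time a node $r$ may make an \emph{entry}, which consists of a set $S$ of nodes and a path of length at most $\lambda$ from $r$ to each of them. Every node makes at most $L+2$ entries in a contest. An entry ends at $r$ by winning or losing, and a losing entry returns a set $U\subseteq S$ of \emph{kept} nodes. Different contests use separate variables.

\begin{lemma}\label{lem:contest}
Algorithm 1 has the following properties in every execution.
\begin{itemize}
\item[(a)] If an entry loses then $|U|<2\sigma$, and every node of $S\setminus U$ belongs to the set of an entry that has already won.
\item[(b)] If $M$ entries are made in total then at most $n/\sigma+M/q$ of them win.
\item[(c)] An entry with $|S|=s$ ends within $O((1+s/\sigma)L^7)$ time. By then every $x\in S$ is awake and $r$ knows $\Gamma(x)$. The entry accounts for $O(s(1+s/\sigma)L^4)$ messages, the last of which arrives $O(L^4)$ time after the entry ends.
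\end{itemize}
\end{lemma}

Each node $x$ handles requests in consecutive \emph{sessions} $(x,0),(x,1),\dots$, until it becomes \emph{covered}. Session $(x,k)$ has weight $(1+1/q)^k$. A session is first open, then closed, and finally it ends. Initially $(x,0)$ is open.

\begin{algbox}
\begin{tabbing}
xxx\=xxx\=xxx\=\kill
Algorithm 1: {\tt Contest}\\[0.15cm]
\emph{An entry with set $S$:}\\
\>REPEAT (each repetition is a \emph{try})\\
\>\>send \msg{register} to all $x\in S$ and wait for all answers\\
\>\>IF fewer than $\sigma$ answers are \msg{busy} THEN\\
\>\>\>send \msg{commit} to the accepting nodes and leave the loop\\
\>\>send \msg{withdraw} to the accepting nodes\\
\>\>wait until all \msg{busy} nodes report the end of their session\\
\>run the referee with the sessions committed to, and send them the verdict\\
\>IF the verdict is ``win'' THEN win\\
\>ELSE wait for the reports of these sessions and lose, where $U$ consists of the\\
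\>\>\msg{busy} nodes of the last try and its accepting nodes reported as not covered\\[0.15cm]
\emph{A node $x$:}\\
\>on \msg{register}: answer at once, attaching $\Gamma(x)$, with\\
\>\>\msg{covered} if $x$ is covered, otherwise\\
\>\>\msg{busy} if the current session is closed, otherwise\\
\>\>\msg{accept} and the number of the current session\\
\>on the first \msg{commit} of a session: close the session\\
\>when the session is closed and all tries it accepted have committed or withdrawn:\\
\>\>run the referee with the committed entries and collect their verdicts\\
\>\>end the session; if some verdict is ``win'' become covered, else open the next one\\
\>\>report the outcome to the committed entries and to all tries that were told \msg{busy}
\end{tabbing}
\end{algbox}

To explain ``run the referee'', let $H$ be the bipartite graph whose vertices are all entries that ever commit and all sessions that ever close. An entry is adjacent to the sessions it commits to. A session cannot end before all tries it accepted have decided, so every \msg{commit} reaches the session it was meant for. Each vertex of $H$ knows its final set of neighbors when it starts the referee. It then sends its messages of round $1$, and it sends those of round $t+1$ once it has received all messages of round $t$. A message is sent over every edge of $H$ in every round, using the paths supplied by the entries.

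Note that $H$ is defined only in hindsight. It may contain several sessions of the same node, and distant parts of it may be active at very different times. The proof shows that this does no harm.

\begin{proof}[Proof of Lemma~\ref{lem:contest}]
There are at most $n(L+2)$ entries. Each commits at most once and to at most $n$ sessions, and a session closes only if some entry commits to it. So $H$ has $N^{O(1)}$ vertices. Naming entries and sessions by a node and a counter gives identifiers of $O(\log N)$ bits.

\smallskip\noindent\emph{Every session ends within $9\lambda R$ time of closing.}
Let $b(v)$ be the time at which a vertex $v$ of $H$ starts the referee. Suppose that a session $z$ closes at time $\tau$. All tries accepted by $z$ began by time $\tau$. Answers are given at once, so these tries decide by time $\tau+2\lambda$, and $b(z)\le\tau+3\lambda$. If an entry $c$ is adjacent to $z$, then $c$ commits at time $b(c)$, and so $\tau\le b(c)+\lambda$. Since $z$ waits for this commit, we get
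\[
b(c)\le b(z)\le b(c)+4\lambda .
\]
We claim that every vertex $v$ completes round $t$ by time $b(v)+5\lambda t$, where completing round $0$ means starting. For $t\ge1$, each neighbor $u$ of $v$ completes round $t-1$, by induction, by time
\[
b(u)+5\lambda(t-1)\le b(v)+4\lambda+5\lambda(t-1),
\]
and its next message reaches $v$ within time $\lambda$. This proves the claim. All verdicts thus reach $z$ by time $b(z)+5\lambda R+\lambda\le\tau+9\lambda R$.

In particular all vertices of $H$ complete all $R$ rounds. By induction on the round, their messages are those of the synchronous execution on $H$. So the verdicts satisfy Lemma~\ref{lem:referee}. Call a closed session \emph{idle} if it is adjacent to no winner. A session is idle exactly if its node is not covered when it ends.

\smallskip\noindent\emph{Part (a).}
Fewer than $\sigma$ nodes were busy in the last try. By Lemma~\ref{lem:referee}(ii) the idle sessions adjacent to the entry have weight less than $\sigma$. Weights are at least $1$, so $|U|<2\sigma$. Every other node of $S$ was covered when it last answered or reported. It had therefore received the verdict of a winning entry whose set contains it.

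\smallskip\noindent\emph{Part (b).}
Let $w(x)$ be the weight of the last session that $x$ ever opens. An idle session of weight $w$ is followed by a session of weight $w+w/q$. Every idle session is adjacent to some entry, which is a loser. By Lemma~\ref{lem:referee}(ii) all idle sessions together have weight at most $\sigma M$. Hence
\[
\sum_{x\in V}w(x)\le n+\sigma M/q .
\]
A session adjacent to a winner is the last session of its node. By Lemma~\ref{lem:referee}(i) the left side is at least $\sigma$ times the number of winners.

\smallskip\noindent\emph{Part (c).}
An idle session $(x,k)$ has weight $(1+1/q)^k<\sigma\le2^L$, again by Lemma~\ref{lem:referee}(ii). Since $(1+1/q)^q\ge2$, this gives $k<qL$. So every node closes at most $qL+1$ sessions. A try that withdraws has met at least $\sigma$ closed sessions of nodes in $S$. All of them end before the next try begins, so no session is met twice in this way. The number of tries is therefore at most
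\[
1+s(qL+1)/\sigma=O((1+s/\sigma)L^3).
\]
Every closed session ends within $O(\lambda R)=O(L^4)$ time. This bounds the time for a try, for the part after the loop, and for any reports still outstanding when the entry ends. A try causes $O(s)$ transmissions, and the part after the loop causes $O(sR)$. Each transmission costs at most $\lambda$ messages. Finally, the first try wakes every $x\in S$ and returns $\Gamma(x)$.
\end{proof}

\section{The Deterministic Wake-Up Protocol}\label{sec:wake}

When a node $r$ wakes up, for whatever reason, it starts the search $(r,0)$. A search $(r,\ell)$ has \emph{root} $r$ and \emph{level} $\ell$, and it is executed by its root. It maintains the set $K$ of nodes it has heard from or is currently calling. These nodes form a tree rooted at $r$, which provides the paths for its entries. For every level $0\le\ell\le L$ and every \emph{layer} $1\le i\le3\ell+1$ there is one contest $(\ell,i)$. It has threshold $2^\ell$ and is shared by all searches of level $\ell$.

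\begin{algbox}
\begin{tabbing}
xxx\=xxx\=xxx\=xxx\=\kill
Algorithm 2: {\tt Search} $(r,\ell)$\\[0.15cm]
$K=\{r\}$; $Y=\{r\}$\\
FOR layer $i=1$ to $3\ell+1$\\
\>$A=Y$; $Y=\emptyset$\\
\>FOR $j=0$ to $\ell+1$\\
\>\>FOR each $y\in A$ in turn\\
\>\>\>$S_y=$ {\bfseries arbitrary} $2^j$ nodes of $\Gamma(y)\setminus K$, or all of them if there are fewer\\
\>\>\>add $S_y$ to $K$, as children of $y$\\
\>\>enter contest $(\ell,i)$ with $S=\bigcup_{y\in A}S_y$\\
\>\>IF the entry wins THEN announce $K$, start search $(r,\ell+1)$ and STOP\\
\>\>add the kept nodes $U$ to $Y$\\
\>\>$A=\{y\in A : |S_y|=2^j \text{ and } S_y\subseteq U\}$\\
announce $K$
\end{tabbing}
\end{algbox}

To \emph{announce} $K$ means to broadcast a description of the tree down the tree. Announcements are needed only in Section~\ref{sec:broadcast}. Searches above level $L$ are not defined, and Lemma~\ref{lem:count} shows that none is ever requested.

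A node added in layer $i$ has depth $i\le\lambda$ in the tree. Every root runs at most one search per level, so it makes at most $L+2$ entries per contest. Lemma~\ref{lem:contest} therefore applies. In particular the root knows $\Gamma(y)$ for every $y\in A$, and all nodes of $K$ are awake when $K$ is announced.

\begin{lemma}\label{lem:main}
Algorithm 2 sends $O(nL^9)$ messages in total. The announced trees have depth at most $\lambda$, and their sizes sum to $O(nL^4)$. There is a bound $P=O(L^{10})$, with $P\ge\lambda$, such that for every node $u$ the following has happened by time $t_u+P$:
\begin{itemize}
\item Some search has announced a tree that contains $\Gamma(u)$.
\item All searches with root $u$ have ended and all their messages have arrived.
\end{itemize}
\end{lemma}

The proof has three parts. A search of level $\ell$ costs about $2^\ell$ messages. There are only about $n/2^\ell$ such searches. And a search that fails to finish the work of a node leaves it to a search that is better placed.

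\begin{lemma}\label{lem:search}
Consider a search of level $\ell$. The set $A$ is empty at the end of every completed layer. The search ends within a time bound $T=O(L^9)$, it accounts for $O(2^\ell L^7)$ messages, and its tree has $O(2^\ell L^2)$ nodes.
\end{lemma}

\begin{proof}
Let $\sigma=2^\ell$. Every node $y$ that remains in $A$ after step $j$ has its $2^j$ children $S_y$ in $U$, and the sets $S_y$ are disjoint. Since $|U|<2\sigma$, after step $j$ we have
\[
|A|<2\sigma/2^j .
\]
For $j=\ell+1$ this says that $A$ is empty. It also shows that $|S|<4\sigma$ in every step $j\ge1$. Each layer puts fewer than $2\sigma(\ell+2)$ nodes into $Y$, so in step $0$ we have $|S|\le|A|=O(\sigma L)$.

A layer thus consists of one entry of size $O(\sigma L)$ and $O(L)$ entries of size $O(\sigma)$. It adds $O(\sigma L)$ nodes to $K$. By Lemma~\ref{lem:contest}(c) it takes $O(L^8)$ time and $O(\sigma L^6)$ messages. There are at most $\lambda$ layers, and the announcement costs $|K|-1$ messages.
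\end{proof}

The next lemma plays the part of the binomial trees in~\cite{Hae}. The witnesses required for promotion double from level to level, so the network cannot supply them for long.

\begin{lemma}\label{lem:count}
At most $4\lambda n/2^\ell$ searches of level $\ell$ are ever started, and no search of level $L$ wins.
\end{lemma}

\begin{proof}
Let $n_0\le n$ be the number of searches of level $0$. For $0\le\ell\le L$ let $n_{\ell+1}$ be the number of searches of level $\ell$ that win. The $n_\ell$ searches of level $\ell$ make at most $n_\ell\lambda(L+2)=n_\ell q/4$ entries, in at most $\lambda$ contests. Summing Lemma~\ref{lem:contest}(b) over these contests gives
\[
n_{\ell+1}\le\frac{\lambda n}{2^\ell}+\frac{n_\ell}{4}.
\]
By induction $n_\ell\le4\lambda n/2^\ell$ for all $\ell\le L+1$. With $h=\log N\ge1$ we have $n\le 2^h$, $\lambda=6h+16<16\cdot2^h$ and $L+1=2h+6$. Hence $n_{L+1}<1$.
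\end{proof}

\begin{definition}
The \emph{lead} of a search $(r,\ell)$ at a node $u$ is $3\ell-d(r,u)$.
\end{definition}

\begin{lemma}\label{lem:progress}
Suppose that a search has nonnegative lead at $u$. When it ends, either its tree contains $\Gamma(u)$, or some search with a strictly larger lead at $u$ has been started.
\end{lemma}

\begin{proof}
Let the search be $(r,\ell)$. If it wins then it starts $(r,\ell+1)$, whose lead is larger by $3$. So assume that all its entries lose, and that its final tree does not contain $\Gamma(u)$.

Let $r=y_0,y_1,\dots,y_p=u$ be a shortest path in $G$. We have $p\le3\ell$ because the lead is nonnegative. Let $Y_0=\{r\}$ and let $Y_i$ be the set $Y$ at the end of layer $i$. Choose the largest $i\le p$ with $y_i\in Y_i$. Since $i+1\le3\ell+1$, layer $i+1$ is executed, and it starts with $y_i\in A$. We claim that some $x\in\Gamma(y_i)$ lies in $S\setminus U$ for an entry of this layer.

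By Lemma~\ref{lem:search} the node $y_i$ leaves $A$ in some step $j$ of the layer. If $S_{y_i}\not\subseteq U$ in this step then the claim holds. Otherwise $|S_{y_i}|<2^j$, which means that now $\Gamma(y_i)\subseteq K$. Our assumption then implies $i<p$, and so $y_{i+1}\in K$. As $d(r,y_{i+1})=i+1$, this node was not added in an earlier layer. It therefore lies in the set $S$ of an entry of layer $i+1$. By the choice of $i$ it was not kept, and the claim holds with $x=y_{i+1}$.

By Lemma~\ref{lem:contest}(a) the node $x$ belongs to the set of an entry that has already won contest $(\ell,i+1)$. This entry was made by a search $(r',\ell)$ in its layer $i+1$, so $d(r',x)\le i+1$. Hence
\[
d(r',u)\le d(r',x)+d(x,y_i)+d(y_i,u)\le(i+1)+1+(p-i)=p+2 .
\]
On winning, $r'$ started the search $(r',\ell+1)$. Its lead at $u$ is at least $3\ell+3-(p+2)$, which is one more than $3\ell-p$.
\end{proof}

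\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Lemmas~\ref{lem:search} and~\ref{lem:count}, the searches of any one level account for $O(nL^8)$ messages, and their trees have $O(nL^3)$ nodes in total. There are $L+1$ levels.

Now fix $u$. We show by induction on $k\ge0$ that by time $t_u+kT$ either a tree containing $\Gamma(u)$ has been announced, or a search with lead at least $k$ at $u$ has been started. For $k=0$ take the search $(u,0)$. For the inductive step, a search started by time $t_u+kT$ ends by time $t_u+(k+1)T$, and Lemma~\ref{lem:progress} applies to it. No lead exceeds $3L$. So the desired tree is announced by time $t_u+(3L+1)T$.

The node $u$ itself runs at most $L+1$ searches, one after another. Their messages have all arrived by time $t_u+(L+1)T+O(L^4)$. We can thus take $P=(3L+1)T+O(L^4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wake}]
All nodes of a tree are awake when it is announced. By Lemma~\ref{lem:main} we get $t_v\le t_u+P$ for neighbors $u$ and $v$, and therefore
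\begin{equation}\label{eq:lip}
t_v\le t_u+P\cdot d(u,v)\qquad\text{for all }u,v\in V.
\end{equation}
So all nodes are awake at time $\rho P$, and all messages have arrived at time $(\rho+1)P$. The message bound is part of Lemma~\ref{lem:main}.
\end{proof}

\section{Local and Global Broadcast Protocols}\label{sec:broadcast}

The announced trees let every node hear from all its neighbors with $\tO(n)$ messages in total. Repeating this $k$ times would solve the $k$-local broadcast problem with $\tO(kn)$ messages. In this section we remove the factor $k$ by moving to trees of larger and larger range.

\subsection{Exchanging Rumors over Covers}

\begin{definition}
A \emph{cover of range $h$} is a family of rooted trees in $G$ in which every node $v$ has a \emph{home} tree that contains $\Gamma^h(v)$. The \emph{depth} of the cover is the largest depth of its trees, and its \emph{size} is the sum of their numbers of nodes.
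\end{definition}

In an \emph{exchange} over a cover, every node contributes the rumors it knows to all trees that contain it. Each tree collects the contributions at its root by a convergecast and broadcasts their union. A node completes the exchange when it gets the union from its home tree. It keeps forwarding messages for its other trees, but does not wait for their results. An exchange over a cover of range $h$ advances every rumor by at least $h$ hops. Its number of messages is at most twice the size of the cover.

Let $\mathcal C_0$ be the family of trees announced by Algorithm 2. A node $v$ takes as its home the first tree it learns of that contains $\Gamma(v)$. By Lemma~\ref{lem:main} this is a cover of range $1$, depth at most $\lambda$ and size $O(nL^4)$. The node $v$ has a home by time $t_v+P+\lambda$, so all nodes of that tree know of it by time $t_v+P+2\lambda\le t_v+3P$. A node may learn of further trees of $\mathcal C_0$ much later. It therefore stores its contribution to each exchange and hands it over to every new tree.

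\begin{lemma}\label{lem:cover}
For every $a\ge1$ there is a cover $\mathcal C_a$ of range $2^a$, size $O(nL)$ and depth $O(2^aL)$. If $2^a\ge D$ then its depth is at most $D$. Every node $v$ can compute its home and all trees that contain it from the rumors of $\Gamma^{c2^aL^3}(v)$, where $c$ is an absolute integer constant.
\end{lemma}

\begin{proof}
Let $G_a$ be the graph on $V$ that joins all pairs at distance at most $2^{a+1}$ in $G$, and color it with the algorithm of Theorem~\ref{thm:nd}. For every cluster $Z$ take a BFS tree of the subgraph of $G$ induced by $\Gamma^{2^a}(Z)$. Root it at the smallest identifier in $Z$ and break ties by identifiers. This tree is the home of the nodes of $Z$.

An edge of $G_a$ inside $Z$ corresponds to a path of length at most $2^{a+1}$ in $G$. Every node of this path is within distance $2^a$ of one of its ends. So the induced subgraph is connected and has diameter $O(2^aL)$. If $2^a\ge D$ then it is all of $G$. Distinct clusters of one color are at distance more than $2^{a+1}$ in $G$, so their trees are disjoint. This bounds the size.

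The trees containing $v$ are determined by the topology and the colors within distance $O(2^aL)$ of $v$. The color of a node is the result of $O(L^3)$ rounds on $G_a$, so it is determined by the topology within distance $O(2^aL^3)$ of that node.
\end{proof}

\subsection{Doubling the Range}

Let $F=2cL^3$. Every node runs the following from the moment it wakes up, in parallel with Algorithm 2.

\begin{algbox}
\begin{tabbing}
xxx\=xxx\=\kill
Algorithm 3: {\tt Asynchronous Broadcast}\\[0.15cm]
FOR stage $a=0$ to $\log N$\\
\>IF $a\ge1$ THEN compute the own trees of $\mathcal C_a$ from the known rumors\\
\>REPEAT $F$ times\\
\>\>perform an exchange over $\mathcal C_a$
\end{tabbing}
\end{algbox}

\begin{proof}[Proof of Theorem~\ref{thm:broadcast}]
After stage $a$ a node $v$ knows the rumors of $\Gamma^{F2^a}(v)$. Since $F2^a=c2^{a+1}L^3$, Lemma~\ref{lem:cover} lets it carry out stage $a+1$. After the last stage it knows all rumors.

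Stage $0$ uses $O(F\cdot nL^4)$ messages, and each of the $O(L)$ later stages uses $O(F\cdot nL)$. Together with Algorithm 2 this makes $O(nL^9)$ messages.

For the time bound, number all exchanges $s=1,2,\dots$ in order. Let $\delta_s$ be the depth of the cover used in exchange $s$, and let $\Delta_s=2(\delta_1+\dots+\delta_s)$. We claim that every node $v$ completes exchange $s$ by time
\begin{equation}\label{eq:time}
3P+\Delta_s+\max\{t_x : x\in\Gamma^{\Delta_s}(v)\}.
\end{equation}
For $s=0$ we set $\Delta_0=0$ and interpret completing the exchange as waking up, so the claim is trivial. Let $s\ge1$. Every node $y$ of the home tree of $v$ is within distance $2\delta_s$ of $v$, and hence $\Gamma^{\Delta_{s-1}}(y)\subseteq\Gamma^{\Delta_s}(v)$. By induction $y$ completes exchange $s-1$ by time
\[
3P+\Delta_{s-1}+\max\{t_x : x\in\Gamma^{\Delta_s}(v)\}.
\]
By this time $y$ also knows the tree. In stage $0$ it has received the announcement by time $t_v+3P$, and in later stages it computes the tree itself. The convergecast and the broadcast then take time at most $2\delta_s$. This proves~\eqref{eq:time}.

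For the $k$-local broadcast we may assume $k\le N$. It is complete at $v$ after stage $\lceil\log k\rceil$. At the end of this stage $\Delta_s=O(FLk)=O(kL^4)$. By~\eqref{eq:lip} the maximum in~\eqref{eq:time} is at most $t_v+P\Delta_s$. So $v$ is done by time $t_v+O(kL^{14})$.

For the total time, stage $0$ and the stages with $2^a<D$ contribute $O(DL^4)$ to the final value of $\Delta_s$. Each of the $O(L)$ other stages contributes $O(DL^3)$. By~\eqref{eq:lip} all nodes are awake within time $DP$ of the first wake-up. So all nodes complete all exchanges within time $3P+O(DL^4)+DP=O(DL^{10})$. By Lemma~\ref{lem:main} all announcements have also arrived within this bound. At that point every contribution to every tree is available, and the remaining convergecasts and broadcasts finish in $O(DL)$ further time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Let every node put its input into its rumor. When Algorithm 3 ends, all nodes know the whole network with all inputs, and each computes the same solution. For a $k$-round LOCAL algorithm, let the rumors also contain any random bits that this algorithm uses. Its output at $v$ is then a function of the rumors of $\Gamma^k(v)$.
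\end{proof}

\section{Conclusion}

We showed that an asynchronous network with large messages can be woken up deterministically, and can then solve any graph problem, with time and message complexity that are both optimal up to polylogarithmic factors. Asynchrony, adversarial wake-up and determinism together cost only a polylogarithmic factor in this model.

That factor is large in our analysis. With $\tO(n)$ messages and $\rho=1$ the optimal wake-up time lies between $\Omega(\log n/\log\log n)$ and $O(\log^{10}n)$. Much of the loss comes from the retries and the referee in the contest, and a more direct contest protocol would improve all our bounds.

Another question concerns the other end of the trade-off. The lower bound of~\cite{RT} allows time $O(\rho)$ with $n^{1+\epsilon}$ messages for every fixed $\epsilon>0$. Our approach does not achieve this, since the referee alone takes polylogarithmic time.

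Finally, the gossip algorithm of~\cite{Hae} needs no bound on $n$ and compares identifiers only for equality. Our algorithm needs the bound $N$, and its referee uses identifiers to break symmetry. We do not know whether asynchrony makes either of these necessary.

\end{document}
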